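\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hi}{H^{(\infty)}}

\begin{document}

\title{A double commutant theorem for arbitrary sets of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The double commutant of any set of operators on a separable Hilbert space
consists of the operators obtained by solving infinite linear systems with
coefficients from that set. Hyperinvariant subspaces, and the reflexive hull
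of any subspace lattice, are described in the same way. We deduce that the
tensor product of any subspace lattice with the projection lattice of
$\ell^2$ is reflexive, and show that this fails for $\C^n$, $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction.}

Let $B$ be a set of bounded operators on a Hilbert space $H$. If $B$ is
selfadjoint, then von Neumann's theorem \cite{vN} tells us how to build the
double commutant $B''$ out of $B$: form polynomials, and take weak* limits.
If $B$ is not selfadjoint, this recipe usually produces too little. Work on
the subject has therefore concentrated on finding situations in which it
produces everything. Blecher and Solel \cite{BS} showed that every unital
operator algebra has canonical representations of this kind, and other classes
are studied in \cite{MM}. In this paper we take $B$ and $H$ as they are
given, and we identify the operation that is missing from the recipe. It is
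the solution of linear equations.

The algebra ${\mathcal T}_2$ of upper triangular matrices on $\C^2$ already
shows what is meant. Its double commutant contains the matrix unit $e_{21}$,
which is not a limit of elements of ${\mathcal T}_2$. However for each
$\xi\in\C^2$ the equations
$$\alpha_2=\xi,\qquad e_{12}\alpha_1-e_{11}\alpha_2=0,\qquad e_{11}\alpha_1=0$$
have a unique solution, and $\alpha_1=e_{21}\xi$. The coefficients here lie in
${\mathcal T}_2$. We will see that every element of every double commutant on
a separable space arises in this way, once infinitely many square summable
unknowns are allowed.

The same method answers the corresponding question for subspaces. Halmos
\cite{Ha} asked which subspace lattices are {\em reflexive}, that is, equal to
the lattice $\Lat A$ of invariant subspaces of some algebra $A$. Here a
{\em subspace lattice} is a strongly closed lattice of projections containing
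$0$ and $1$; we identify projections with their ranges. The algebra of
operators leaving every member of $\cL$ invariant is written $\Alg\cL$, and
algebras of this form are also called reflexive. On the algebra side it is a
basic fact that every unital weak* closed algebra becomes reflexive when it is
given infinite multiplicity. The lattice version of this fact has been missing.
Write $\cL_1\otimes\cL_2$ for the subspace lattice generated by the elementary
tensors, and $\cP_K$ for the lattice of all projections on $K$. Shulman and
Todorov \cite{ST} say that $\cL$ has {\em property} (p) if
$\cL\otimes\cP_{\ell^2}$ is reflexive. This property is known for special
classes, such as separably acting commutative lattices and lattices with rank
one density \cite{ST,PT}. It is the simplest case of the {\em lattice tensor
product formula}
\begin{equation}\label{ltpf}
\Lat(A_1\bar\otimes A_2)=\Lat A_1\otimes\Lat A_2
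\end{equation}
for reflexive algebras, whose study goes back to Hopenwasser \cite{Ho}. Even
the case in which one algebra consists of scalars is recorded as open in
\cite{PT}. We settle that case completely, and we also prove (\ref{ltpf}) for
all von Neumann algebras.

We need a few definitions. Index sets $I,J$ are countable, and may be finite.
We write $H^{(I)}=H\otimes\ell^2(I)$, and $\Hi$ if $I=\mathbb N$. An operator
$a\in B(H)$ acts on $H^{(I)}$ coordinatewise, and $A^{(\infty)}=A\otimes 1$. A
{\em scalar matrix} is an operator $1\otimes t:H^{(J)}\to H^{(I)}$, where
$t:\ell^2(J)\to\ell^2(I)$ is bounded. We denote it simply by $t$, and call it a
{\em scalar row} if $I$ is a singleton. A {\em matrix over} $B$ is a bounded
operator on $\Hi$ whose entries lie in the linear span of $B\cup\{1\}$.

A {\em relation} on $H$ is a closed subspace of some $H^{(I)}$. For a set $\cR$
of relations, let $\cA(\cR)$ be the set of $a\in B(H)$ which leave every member
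of $\cR$ invariant. This is a unital weak* closed algebra. It equals $\Alg\cL$
if $\cR$ is a family $\cL$ of subspaces of $H$, and it equals $B'$ if $\cR$
consists of the graphs of the members of $B$. An {\em $\cR$-system} in an
unknown $\alpha\in H^{(J)}$ is any set of conditions of the form
$$t\alpha\in R \qquad\text{or}\qquad t\alpha=0,$$
where $t$ is a scalar matrix and $R\in\cR$. Its solutions form a closed
subspace $Z$. A linear subspace of $H^{(I)}$ is {\em $\cR$-definable} if it
equals $sZ$ for such a $Z$ and a scalar matrix $s$. It need not be closed.
Definable subspaces are invariant under $\cA(\cR)$, since this algebra commutes
with scalar matrices.

Finally, a family of closed subspaces of $\Hi$ is a {\em matricial lattice} if
it contains $\{0\}$ and $\Hi$, is closed under arbitrary intersections and
closed spans, and contains $\overline{tX}$ and $t^{-1}(X)$ whenever it contains
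$X$ and $t$ is a scalar matrix on $\Hi$. No topological condition is imposed on
the family.

Our main results are as follows.

\begin{theorem}\label{dct}
Let $B$ be any set of operators on a separable Hilbert space $H$, and let
$T\in B(H)$. Then $T\in B''$ if and only if there is a matrix $D$ over $B$ such
that
\begin{itemize}
\item[(1)] the equation $D\alpha=(\xi,0,0,\dots)$ has a solution $\alpha\in\Hi$
for a dense set of $\xi\in H$;
\item[(2)] whenever $D\alpha=(\xi,0,0,\dots)$, we have $\alpha_1=T\xi$.
\end{itemize}
\end{theorem}

Informally, $B''$ consists of the bounded entries of inverses of infinite
matrices over $B$. This will follow from a formula which is valid on every
Hilbert space.

\begin{theorem}\label{orbit}
Let $\cR$ be any set of relations on $H$, let $A=\cA(\cR)$, and let
$\xi,\zeta\in H^{(I)}$. As $V$ ranges over the $\cR$-definable subspaces
containing $\xi$, we have
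$$A\xi=\bigcap_V V \qquad\text{and}\qquad
\dist(\zeta,A\xi)=\sup_V\,\dist(\zeta,V).$$
\end{theorem}

\begin{theorem}\label{lat}
The map $A\mapsto\Lat A^{(\infty)}$ is a bijection from the unital weak* closed
subalgebras of $B(H)$ onto the matricial lattices on $\Hi$. In particular every
matricial lattice is reflexive.
\end{theorem}

\begin{theorem}\label{tensor}
\begin{itemize}
\item[(1)] If $\cL$ is any subspace lattice and $K$ is infinite dimensional,
then $\cL\otimes\cP_K=\Lat(\Alg\cL\otimes 1)$. Thus every subspace lattice has
property {\rm (p)}.
\item[(2)] For each integer $n\geq2$ there is a reflexive lattice $\cL$ on
$\C^{4n}$ such that $\cL\otimes\cP_{\C^n}$ is not reflexive. Thus
{\rm (\ref{ltpf})} can fail in finite dimensions.
\item[(3)] If $A_1,A_2$ are reflexive algebras, then {\rm (\ref{ltpf})} holds
for the pair $A_1^{(\infty)},A_2$ if and only if
$\Alg(\Lat A_1\otimes\Lat A_2)=A_1\bar\otimes A_2$.
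\item[(4)] Formula {\rm (\ref{ltpf})} holds for every pair of von Neumann
algebras.
\end{itemize}
\end{theorem}

Part (4) was proved in \cite{ST} when one of the algebras is injective. The
condition in (3) is the {\em algebra tensor product formula}, for which see
\cite{Kr}.

Theorem \ref{orbit} is proved in Section 2, and Theorems \ref{dct} and
\ref{lat} in Section 3. Section 4 treats tensor products. Section 5 contains the
counterexample for Theorem \ref{tensor} (2), other examples, and a discussion of
related work.

Two standard facts will be used. First, for a unital subalgebra $A$ of $B(H)$,
\begin{equation}\label{amp}
\cA(\Lat A^{(\infty)})=\overline{A}^{\,weak*}
\end{equation}
(see e.g.\ Lemma 15.4 in \cite{Da}). Second, by the Lindel\"of property, any
intersection of closed subspaces of a separable Hilbert space is the
intersection of countably many of them. We will also identify index sets with
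subsets of $\mathbb N$ when this is convenient, padding vectors and matrices
with zeros.

\section{Orbits and definable subspaces}

Throughout this section $\cR$ is fixed and $A=\cA(\cR)$. For
$\alpha\in H^{(J)}$ let $\langle\alpha\rangle$ be the solution space of the
$\cR$-system consisting of {\em all} the conditions that $\alpha$ satisfies. A
condition on $t\alpha$ is also a condition on $\alpha$, so that
\begin{equation}\label{fun}
t\langle\alpha\rangle\subset\langle t\alpha\rangle
\end{equation}
for every scalar matrix $t$. Fix $\xi\in H^{(I)}$. For any $J$ and any
$\eta\in H^{(J)}$ put
$$V_\eta=\{\xi' : (\xi',\eta')\in\langle(\xi,\eta)\rangle
\text{ for some }\eta'\}.$$
This is a definable subspace containing $\xi$.

Now fix $\zeta\in H^{(I)}$ and $\epsilon\geq0$. In the next three results we
assume that
\begin{equation}\label{hyp}
\text{every $V_\eta$ contains a vector $\xi'$ with
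$\Vert\xi'-\zeta\Vert\leq\epsilon$.}
\end{equation}
We wish to find $a\in A$ with $\Vert a\xi-\zeta\Vert\leq\epsilon$. The
candidates for $a\eta$ form the set
$$W(\eta)=\{\eta' : (\xi',\eta')\in\langle(\xi,\eta)\rangle
\text{ for some $\xi'$ with }\Vert\xi'-\zeta\Vert\leq\epsilon\}.$$
This set is convex, and it is nonempty by (\ref{hyp}). Clearly $W(0)=\{0\}$.
Applying (\ref{fun}) to $1\oplus t$ gives
\begin{equation}\label{W}
tW(\eta)\subset W(t\eta),
\end{equation}
with equality if $t$ is invertible.

\begin{lemma}\label{ub}
There is a constant $C>0$ such that, for every $J$ and every $\eta\in H^{(J)}$,
some $\eta'\in W(\eta)$ satisfies $\Vert\eta'\Vert\leq C\Vert\eta\Vert$.
\end{lemma}

\begin{proof}
Suppose not. Since $W(\lambda\eta)=\lambda W(\eta)$ for $\lambda\neq0$, there
are vectors $\eta_n$ of norm $2^{-n}$ such that every member of $W(\eta_n)$ has
norm greater than $n$. The sequence $\eta=(\eta_n)$ is itself a vector in a
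countable multiple of $H$. Choose $\eta'=(\eta_n')\in W(\eta)$. By (\ref{W}) we
have $\eta_n'\in W(\eta_n)$. Hence $\Vert\eta'\Vert>n$ for all $n$, which is
absurd.
\end{proof}

The lemma controls only the sum of the squares of the norms of the pieces of
$\eta'$. Convexity allows us to control the pieces separately.

\begin{lemma}\label{mm}
If $\eta_1,\dots,\eta_m\in\Hi$ are nonzero and $\eta=(\eta_1,\dots,\eta_m)$,
then there is $(\eta_1',\dots,\eta_m')\in W(\eta)$ with
$\Vert\eta_i'\Vert\leq2C\Vert\eta_i\Vert$ for every $i$.
\end{lemma}

\begin{proof}
Let $E$ be the set of $r\in\mathbb R^m$ for which some $\eta'\in W(\eta)$
satisfies $\Vert\eta_i'\Vert^2\leq r_i\Vert\eta_i\Vert^2$ for all $i$. This set
is nonempty and convex. If the lemma fails, then $E$ is disjoint from the open
convex set $\{r : r_i<4C^2\text{ for all }i\}$. Separating the two sets, we
obtain $\lambda_i\geq0$ with $\sum_i\lambda_i=1$ such that
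$$\sum_i\lambda_i\,\Vert\eta_i'\Vert^2/\Vert\eta_i\Vert^2\geq4C^2,
\qquad\eta'\in W(\eta).$$
Let $t$ be the invertible scalar matrix which multiplies the $i$th piece by
$(\lambda_i+1/m)^{1/2}/\Vert\eta_i\Vert$. Then $\Vert t\eta\Vert^2=2$, and
$W(t\eta)=tW(\eta)$. By Lemma \ref{ub} there is $\eta'\in W(\eta)$ with
$\Vert t\eta'\Vert^2\leq2C^2$. This contradicts the displayed inequality.
\end{proof}

\begin{proposition}\label{limit}
There exists $a\in A$ with $\Vert a\xi-\zeta\Vert\leq\epsilon$.
\end{proposition}

\begin{proof}
For each finite set $\Phi$ of nonzero vectors in $\Hi$, Lemma \ref{mm} provides
a vector $\xi_\Phi$, and vectors $f_\Phi(\eta)$ for $\eta\in\Phi$, such that
$$\big(\xi_\Phi,(f_\Phi(\eta))_{\eta\in\Phi}\big)\in
\big\langle(\xi,(\eta)_{\eta\in\Phi})\big\rangle,\qquad
\Vert\xi_\Phi-\zeta\Vert\leq\epsilon,\qquad
\Vert f_\Phi(\eta)\Vert\leq2C\Vert\eta\Vert.$$
Direct the sets $\Phi$ by inclusion, and take an ultrafilter refining the order
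filter. Let $\xi'$ and $f(\eta)$ be the weak limits of $\xi_\Phi$ and
$f_\Phi(\eta)$ along it, and put $f(0)=0$. Then
$\Vert\xi'-\zeta\Vert\leq\epsilon$ and $\Vert f(\eta)\Vert\leq2C\Vert\eta\Vert$.
Solution spaces are weakly closed. Therefore every condition satisfied by a
finite tuple $(\xi,\eta_1,\dots,\eta_m)$ is also satisfied by
$(\xi',f(\eta_1),\dots,f(\eta_m))$.

Apply this to the conditions $\eta_3-\eta_1-\eta_2=0$ and $\eta_2-t\eta_1=0$,
where $t$ is any scalar matrix on $\Hi$. We find that $f$ is a bounded linear
operator commuting with $1\otimes B(\ell^2)$. Thus $f=a\otimes1$ for some
$a\in B(H)$. The conditions $\eta\in R$, for $R\in\cR$, show that $a\in A$.
Finally, regarding $\xi$ as a vector $\eta$ in $\Hi$, the condition
$\xi-\eta=0$ shows that $\xi'=a\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Every definable subspace containing $\xi$ contains $A\xi$. This gives one half
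of each assertion. If $\zeta$ lies in every $V_\eta$, then (\ref{hyp}) holds
with $\epsilon=0$, and so $\zeta\in A\xi$ by Proposition \ref{limit}. If
$\epsilon>\sup_\eta\dist(\zeta,V_\eta)$, then (\ref{hyp}) holds again, and so
$\dist(\zeta,A\xi)\leq\epsilon$.
\end{proof}

The proof shows in particular that
\begin{equation}\label{cyc}
\overline{A\xi}=\bigcap_\eta\overline{V_\eta}.
\end{equation}
On a separable space no intersection is needed.

\begin{corollary}\label{sep}
Suppose that $H$ is separable. A closed subspace of $H^{(I)}$ is invariant under
$A$ if and only if it equals $\overline{sZ}$, where $s$ is a scalar matrix and
$Z$ is the solution space of a countable $\cR$-system.
\end{corollary}

\begin{proof}
Such subspaces are invariant. For the converse, note first that by the
Lindel\"of property every system has the same solutions as a countable
subsystem. For the same reason, countably many vectors $\eta_n$ suffice in
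(\ref{cyc}). Choose $c_n>0$ so that $\eta=(c_n\eta_n)$ is square summable. Then
$V_\eta\subset V_{\eta_n}$ for all $n$, by (\ref{fun}). Hence
$\overline{A\xi}=\overline{V_\eta}$, which has the required form.

A general invariant subspace $X$ is the closed span of countably many cyclic
ones, say $\overline{s_kZ_k}$ with $\Vert s_k\Vert\leq1$. The direct sum $Z$ of
the $Z_k$ is the solution space of a countable system in the unknown
$\alpha=(\alpha_k)$. If $s\alpha=\sum_k2^{-k}s_k\alpha_k$, then
$X=\overline{sZ}$.
\end{proof}

\section{Double commutants and reflexive hulls}

We first apply Section 2 to graphs of operators. The case $I=\{1\}$ of the next
result describes the hyperinvariant subspaces of an arbitrary set of operators.

\begin{proposition}\label{hyper}
Let $B$ be a set of operators on a separable Hilbert space $H$. A closed
subspace $X\subset H^{(I)}$ is invariant under $B'$ if and only if
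$X=\overline{s(\ker D)}$ for a scalar matrix $s$ and a matrix $D$ over $B$. If
$B=\{S\}$, then we may take $D=1\otimes E+S\otimes F$ with $E,F\in B(\ell^2)$.
\end{proposition}

\begin{proof}
Every $a\in B'$ commutes with $s$ and $D$, so these subspaces are invariant. For
the converse, apply Corollary \ref{sep} to the graphs of the members of $B$. The
condition that $t\alpha$ lie in the graph of $b$ has the form
$(t'-bt'')\alpha=0$, for scalar rows $t',t''$. A condition $t\alpha=0$ splits
into countably many conditions of the same form with $t''=0$. Thus $Z$ is the
common kernel of a sequence of rows $t_k'-b_kt_k''$. After scaling we may assume
that $\Vert t_k'\Vert$, $\Vert t_k''\Vert$ and $\Vert b_kt_k''\Vert$ are at most
$2^{-k}$. These rows then form a matrix $D$ over $B$ with kernel $Z$, and $D$ has
the stated form if $B=\{S\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dct}]
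Suppose that $D$ satisfies (1) and (2), and let $a\in B'$. If
$D\alpha=(\xi,0,\dots)$, then $Da\alpha=(a\xi,0,\dots)$. Hence
$Ta\xi=a\alpha_1=aT\xi$. This holds for a dense set of $\xi$, so $T\in B''$.

Conversely, if $T\in B''$ then the graph of $T$ is invariant under $B'$. By
Proposition \ref{hyper} it is the closure of
$\{(s_1\beta,s_2\beta) : D_0\beta=0\}$, for scalar rows $s_1,s_2$ and a matrix
$D_0$ over $B$. For $\alpha=(\alpha_1,\beta)\in H\oplus\Hi$ define
$$D\alpha=(s_1\beta,\ \alpha_1-s_2\beta,\ D_0\beta).$$
Then $D\alpha=(\xi,0,\dots)$ exactly when $D_0\beta=0$ and
$(\xi,\alpha_1)=(s_1\beta,s_2\beta)$. This gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lat}]
It is clear that $\Lat A^{(\infty)}$ is matricial, and the map is one-to-one by
(\ref{amp}). Let $\cG$ be a matricial lattice and put $A=\cA(\cG)$. Then
$\cG\subset\Lat A^{(\infty)}$. The solution space of a $\cG$-system in $\Hi$ is
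an intersection of subspaces $t^{-1}(X)$ with $X\in\cG$, and so it belongs to
$\cG$. Hence the closure of every $\cG$-definable subspace of $\Hi$ belongs to
$\cG$. By (\ref{cyc}), $\overline{A\xi}\in\cG$ for all $\xi\in\Hi$. Every
invariant subspace is a closed span of cyclic ones, so
$\cG=\Lat A^{(\infty)}$.
\end{proof}

Applying Corollary \ref{sep} to subspaces of $H$ gives a criterion for
reflexivity which does not mention $\Alg\cL$.

\begin{corollary}\label{hull}
Let $\cL$ be any family of closed subspaces of a separable Hilbert space $H$.
Then $\Lat\Alg\cL$ consists of the closures of the subspaces
$$\{s\alpha : \alpha\in\Hi,\ t_j\alpha\in L_j\text{ for all }j\in\mathbb N\},$$
where $s,t_1,t_2,\dots$ are scalar rows and $L_j\in\cL\cup\{\{0\}\}$. Thus $\cL$
is a reflexive lattice if and only if it contains all of these closures.
\end{corollary}

{\bf Remark.} Let $A$ be a unital algebra acting on a separable space $H$.
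Proposition \ref{hyper} with $B=A'$, together with (\ref{amp}), shows that
$A''=\overline A^{\,weak*}$ exactly when every closed submodule of $\Hi$ has the
form $\overline{T(\ker D)}$ for bounded module maps $T,D$ on $\Hi$. The
sufficient conditions of \cite{BS} give the two extreme cases. For a generator,
or a completely sub-tracing module, one may take $D=0$. For a cogenerator one
may take $T=1$.

\section{Tensor products of subspace lattices}

In this section we prove parts (1), (3) and (4) of Theorem \ref{tensor}. Recall
that a subspace lattice is closed under arbitrary intersections and closed
spans, because monotone nets of projections converge strongly.

\begin{lemma}\label{matr}
Let $\cG$ be a subspace lattice on $\Hi$ which contains $H\otimes E$ for every
closed subspace $E$ of $\ell^2$. Suppose that $vX\in\cG$ for all $X\in\cG$ and
all scalar isometries $v$. Then $\cG$ is matricial.
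\end{lemma}

\begin{proof}
We first claim that $vX\in\cG$ implies $X\in\cG$, for a closed subspace $X$ and
a scalar isometry $v$. Choose scalar unitaries $u_n$ such that $v_n=u_nv$ fixes
the first $n$ basis vectors of $\ell^2$. Then $v_n^*$ also fixes them, so
$v_n\to1$ and $v_n^*\to1$ strongly. If $P$ is the projection onto $X$, then
$v_nPv_n^*\to P$ strongly. Since $v_nPv_n^*$ is the projection onto
$u_n(vX)\in\cG$, the claim follows.

Identify $\Hi$ with $\Hi\oplus\Hi$ by a scalar unitary. By the hypothesis and
the claim, if one of $X$, $X\oplus0$ and $0\oplus X$ belongs to $\cG$ then all
three do. Let $Z_1,Z_2$ be the two summands, and let $G$ be the graph of a scalar
matrix $t$. These three subspaces belong to $\cG$. Now
\begin{align*}
0\oplus\overline{tX}&=\Big(\big(((X\oplus0)\vee Z_2)\wedge G\big)\vee Z_1\Big)
\wedge Z_2,\\
t^{-1}(X)\oplus0&=\Big(\big(((0\oplus X)\vee Z_1)\wedge G\big)\vee Z_2\Big)
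\wedge Z_1.
\end{align*}
Hence $\overline{tX}$ and $t^{-1}(X)$ belong to $\cG$ if $X$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor} (1)]
Suppose first that $K=\ell^2$, and put $\cG=\cL\otimes\cP_K$. For a scalar
isometry $v$, the family $\{X : vX\in\cG\}$ is a subspace lattice containing the
generators $L\otimes E$. Thus $\cG$ is matricial by Lemma \ref{matr}. An
operator $a\otimes1$ leaves all the generators invariant exactly when
$a\in\Alg\cL$. So $\cA(\cG)=\Alg\cL$, and Theorem \ref{lat} gives the result.

For general $K$, each cyclic subspace of $\Alg\cL\otimes1$ lies in
$H\otimes K_0$ for a separable infinite dimensional $K_0\subset K$. By the first
part it belongs to $\cL\otimes\cP_{K_0}$, and hence to $\cL\otimes\cP_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor} (3)]
Put $\cL_i=\Lat A_i$ and $\cP=\cP_{\ell^2}$. Tensoring with a fixed projection
is a strongly continuous lattice homomorphism. So, up to the order of the
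factors, $(\cL_1\otimes\cP)\otimes\cL_2$ and $(\cL_1\otimes\cL_2)\otimes\cP$ are
both the subspace lattice generated by the triple tensors. Using (1) twice, we
obtain
$$\Lat A_1^{(\infty)}\otimes\Lat A_2=(\cL_1\otimes\cL_2)\otimes\cP
=\Lat\big(\Alg(\cL_1\otimes\cL_2)^{(\infty)}\big).$$
By (\ref{amp}), this equals $\Lat((A_1\bar\otimes A_2)^{(\infty)})$ if and only
if $\Alg(\cL_1\otimes\cL_2)=A_1\bar\otimes A_2$.
\end{proof}

For (4) we need a separate argument in the finite case, where there is no room
for infinite systems. It uses von Staudt's classical construction of sums and
products by lattice operations. We write $\Proj M$ for the projection lattice of
$M$.

\begin{lemma}\label{fin}
If $M$ is a von Neumann algebra of type ${\rm II}_1$ and $N$ is a finite von
Neumann algebra, then $\Proj M\otimes\Proj N=\Proj(M\bar\otimes N)$.
\end{lemma}

\begin{proof}
Write $M=M_3(M_0)$. Then $M\bar\otimes N=M_3(Q)$ acts on $K^{(3)}$, where
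$Q=M_0\bar\otimes N\subset B(K)$ is finite. The lattice
$\cG=\Proj M\otimes\Proj N$ contains the coordinate subspaces $K_1,K_2,K_3$, and
is invariant under permutations of the coordinates. For $x\in Q$ let $G_{ij}(x)$
be the graph of $x$, viewed as a map from $K_i$ to $K_j$. Let $Q_0$ be the set of
$x\in Q$ whose graphs belong to $\cG$. It contains $M_0\otimes1$. It also
contains $1\otimes q$ for each $q\in\Proj N$, since the graph of this operator is
the join of two elementary tensors, with second factors $q$ and $1-q$.

Put $G(x,y)=\{(\xi,x\xi,y\xi) : \xi\in K\}$. Then
\begin{align*}
G(x,y)&=(G_{12}(x)\vee K_3)\wedge(G_{13}(y)\vee K_2),\\
G_{12}(x+y)&=(G(x,y)\vee G_{23}(-1))\wedge(K_1\vee K_2),\\
G_{13}(yx)&=\Big(\big((G_{12}(x)\vee K_3)\wedge(G_{23}(y)\vee K_1)\big)
\vee K_2\Big)\wedge(K_1\vee K_3).
\end{align*}
Hence $Q_0$ is an algebra, and it contains a weak* dense $*$-subalgebra of $Q$.
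The projection onto the graph of $x$ is strongly continuous under bounded
strong* convergence of $x$. By Kaplansky's density theorem, $Q_0=Q$.

The range of a projection in $M_3(Q)$ is the closed span of the ranges of its
columns. By polar decomposition, it therefore suffices to show that
$cc^*\in\cG$ whenever $c=(c_1,c_2,c_3)^t$ is a column over $Q$ for which
$q=c^*c$ is a projection. Since $Q$ is finite, $c_1$ is a norm limit of
invertible elements $d_n\in Q$. The range of the column $(d_nq,c_2q,c_3q)^t$ is
$$G(c_2d_n^{-1},c_3d_n^{-1})\wedge
\Big(\big(G_{12}((1-q)d_n^{-1})\wedge K_1\big)\vee K_2\vee K_3\Big),$$
which belongs to $\cG$. These columns converge to $c$ in norm and have support
$q$. So their range projections converge to $cc^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor} (4)]
Put $M=A_1'$ and $N=A_2'$. By Tomita's commutation theorem
$\Lat(A_1\bar\otimes A_2)=\Proj(M\bar\otimes N)$, and the algebra tensor product
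formula holds for von Neumann algebras. Cutting by central projections, we may
assume that each of $M,N$ is properly infinite, of type ${\rm II}_1$, or finite
of type I. If $M$ is properly infinite, then $A_1$ is unitarily equivalent to
$A_0^{(\infty)}$ for a von Neumann algebra $A_0$, and (3) applies. The same holds
for $N$. If both are finite and one is of type ${\rm II}_1$, then Lemma \ref{fin}
applies. In the remaining case both are of type I, and this is covered by the
theorem of \cite{ST} that (\ref{ltpf}) holds for von Neumann algebras one of
which is injective.
\end{proof}

\section{Complements and examples}

{\bf Example 1.} We prove Theorem \ref{tensor} (2). The idea is that a lattice on
$H\otimes\C^n$ can only keep track of functionals of rank at most $n$. We will
arrange that a functional of rank two follows from those of rank one, but only by
way of functionals of larger rank.

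Fix $n\geq2$ and put $d=2n$. For $z\in\C$ let $h(z)$ be the $d\times d$ Hankel
matrix $(z^{i+j})_{0\leq i,j<d}$. The Hankel matrices $(h_{i+j})$ form a space of
dimension $2d-1$, in which any $2d-1$ of the matrices $h(z)$ are linearly
independent. Let
$$p(z)=\sum_{j=0}^{2d-2}p_jz^j=\prod_{k=1}^{2d-2}(z-k),$$
and let $\Omega$ be the hyperplane of Hankel matrices with $\sum_jp_jh_j=0$. Then
$h(z)\in\Omega$ exactly when $p(z)=0$, and $h(1),\dots,h(2d-2)$ is a basis of
$\Omega$. Let $\Omega_n$ be the set of linear combinations of at most $n$ of
these basis elements. This is a closed set. We note three facts.
\begin{itemize}
\item[(a)] {\em Every rank one matrix in $\Omega$ is a multiple of a basis
element.} Indeed a rank one Hankel matrix is a multiple of some $h(z)$, or of the
matrix unit in the last diagonal position. The latter is not in $\Omega$, since
$p_{2d-2}=1$.
\item[(b)] {\em If $\omega,\omega'\in\Omega_n$ and $\omega+\omega'$ has rank at
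most $n$, then $\omega+\omega'\in\Omega_n$.} Indeed $h(k)=u_ku_k^*$, where
$u_k=(1,k,\dots,k^{d-1})^t$, and any $2n$ of the $u_k$ are independent. So a
combination of $m\leq2n$ basis elements with nonzero coefficients has rank $m$.
\item[(c)] {\em The rank two matrix $\rho=p(-1)h(0)-p(0)h(-1)$ lies in
$\Omega\setminus\Omega_n$.} It clearly lies in $\Omega$. It is not in $\Omega_n$,
because any $n+2$ of the $h(z)$ are independent.
\end{itemize}

Let $A$ be the algebra of matrices on $\C^d\oplus\C^d$ of the form
$$\left[\begin{array}{cc}\lambda1&x\\0&\mu1\end{array}\right],\qquad
\lambda,\mu\in\C,\quad{\rm Tr}(x\omega)=0\text{ for all }\omega\in\Omega.$$
For $\xi,\eta\in(\C^d)^{(n)}$ write $\xi\eta^*=\sum_i\xi_i\eta_i^*$. This matrix
has rank at most $n$, and does not depend on the orthonormal basis of $\C^n$ used
to compute it. The invariant subspaces of $A^{(n)}$ are the sums $Z_1\oplus Z_2$
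such that $\xi\eta^*\in\Omega$ whenever $\xi\in Z_2$ and $\eta\in Z_1^\perp$. The
same description applies to $\cL=\Lat A$, with $n$ replaced by $1$. In particular
$\cL$ contains $E\oplus0$ and $\C^d\oplus E$ for all subspaces $E$, and it
contains $u_k^\perp\oplus\C u_k$ for $1\leq k\leq2d-2$. It follows that
$\Alg\cL=A$, and hence that $\Alg(\cL\otimes\cP_{\C^n})=A^{(n)}$.

Let $\cG$ be the family of sums $Z_1\oplus Z_2$ such that $\xi\eta^*\in\Omega_n$
whenever $\xi\in Z_2$ and $\eta\in Z_1^\perp$. This family is topologically
closed, since $\Omega_n$ is. It is closed under joins by (b), applied to
$(\xi+\xi')\eta^*=\xi\eta^*+\xi'\eta^*$. It is closed under meets by (b), applied
to $\xi(\eta+\eta')^*$.

Next let $E_1\oplus E_2\in\cL$ and let $F$ be a subspace of $\C^n$. Choose an
orthonormal basis of $\C^n$ extending one of $F$. If $\xi\in E_2\otimes F$ and
$\eta\perp E_1\otimes F$, then for each $i$ either $\xi_i=0$, or $\xi_i\in E_2$
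and $\eta_i\perp E_1$. So each $\xi_i\eta_i^*$ lies in $\Omega$, and
$\xi\eta^*\in\Omega_n$ by (a). Thus $\cG$ contains the elementary tensors, and
therefore $\cL\otimes\cP_{\C^n}\subset\cG$.

Finally write $\rho=\xi\eta^*$ with $\xi,\eta\in(\C^d)^{(n)}$. By (c), the
subspace $\eta^\perp\oplus\C\xi$ is invariant under $A^{(n)}$ but does not belong
to $\cG$. Hence $\cL\otimes\cP_{\C^n}$ is not reflexive, and (\ref{ltpf}) fails
for $A$ and the scalars on $\C^n$. This completes the proof of Theorem
\ref{tensor}.

\vspace{3mm}

{\bf Example 2.} Infinite matrices are essential in Theorem \ref{dct}, even if we
allow weak* limits afterwards. Let $S$ be multiplication by $z$ on
$L^2(\mathbb D)$, with area measure, so that $\{S\}''=L^\infty(\mathbb D)$.
Suppose that a finite matrix $D$ over $\{S\}$ satisfies (1) and (2). Then $D$ is
multiplication by a polynomial matrix $D(z)$, and by (1) the first basis vector
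$e_1$ lies in $\ran D(z)$ for infinitely many $z$. Comparing ranks over the field
$\C(z)$, we find a polynomial vector $\beta$ and a polynomial $g\neq0$ with
$D\beta=ge_1$. By (2), $T$ is multiplication by $\beta_1/g$. Hence $T$ lies in
the proper weak* closed subalgebra $H^\infty(\mathbb D)$. In contrast, the
infinite system $r\alpha_{k+1}=S\alpha_k$, for $0<r<1$, defines a subspace of
vectors $\alpha_1$ whose closure is the spectral subspace $L^2(r\mathbb D)$.

Separability is also needed in Theorem \ref{dct}, although not in Theorems
\ref{orbit} and \ref{lat}. Let $B$ consist of the rank one diagonal projections
on $\ell^2(\Gamma)$, with $\Gamma$ uncountable. Then $B''=\ell^\infty(\Gamma)$. A
matrix over $B$ involves only countably many of these projections, so it can only
produce functions which are constant off a countable set.

\vspace{3mm}

{\bf Example 3.} To illustrate Corollary \ref{hull} we recover Arveson's theorem
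\cite{Arv} that a commutative subspace lattice $\cL$ on a separable space is
reflexive. Take $s$, $t_j$ and $L_j$ as in that corollary. Let $P_m$ be the
projection onto the solutions of the first $m$ conditions. For
$\sigma\subset\{1,\dots,m\}$ put
$e_\sigma=\prod_{j\in\sigma}L_j\prod_{j\notin\sigma}(1-L_j)$, and let $p_\sigma$
be the projection of $\ell^2$ onto $\bigcap_{j\notin\sigma}\ker t_j$, where
$j\leq m$ throughout. Then $P_m=\sum_\sigma e_\sigma\otimes p_\sigma$. So
$w_m=sP_ms^*$ equals $\sum_\sigma\lambda_\sigma e_\sigma$, where the numbers
$\lambda_\sigma=sp_\sigma s^*$ increase with $\sigma$. Hence for $c>0$,
$$\chi_{[c,\infty)}(w_m)=\bigvee_{\lambda_\sigma\geq c}\
\bigwedge_{j\in\sigma}L_j\ \in\ \cL.$$
The commuting operators $w_m$ decrease to $sPs^*$, where $P$ projects onto the
solutions of the whole system. The subspace in Corollary \ref{hull} is the
closure of the range of $sPs^*$. It therefore equals
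$\bigvee_{c>0}\bigwedge_m\chi_{[c,\infty)}(w_m)$, which belongs to $\cL$.

\vspace{3mm}

Our results say what form hyperinvariant subspaces must take. They do not say
when nontrivial ones exist. Two questions about tensor products also remain. We
do not know whether $\cL\otimes\Proj M$ is reflexive for every subspace lattice
$\cL$ when $M$ is a ${\rm II}_1$ factor. This case lies between parts (1) and (2)
of Theorem \ref{tensor}. Nor have we used part (3) to obtain new cases of the
algebra tensor product formula, which is known to fail in general \cite{Kr}.

\vspace{3mm}

Related work: The closest earlier result that we know to Theorem \ref{lat} is
Theorem 5.1 of Shulman and Turowska \cite{STu}. They prove that a bilattice which
is invariant under a properly infinite von Neumann algebra is reflexive, provided
that it also satisfies a stability condition involving its weakly closed convex
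hull. No hypothesis of that kind is needed here. The notion of a definable
subspace is borrowed from the model theory of modules, where orbits in a pure
injective module are described by positive primitive formulas, and double
centralizers are compared with rings of definable scalars (see \cite{Pr}).
Theorems \ref{orbit} and \ref{dct} are Hilbert space analogues of these ideas.
Entries of inverses of finite matrices form Cohn's rational closure \cite{Co}. In
finite dimensions, Fillmore, Herrero and Longstaff \cite{FHL} showed that the
hyperinvariant subspaces of an operator are generated by the kernels and ranges
of polynomials in it. The separation argument in Lemma \ref{mm} is of the kind
familiar from Pietsch's factorization theorem.

\end{document}
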